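\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\kop}{\KK[\OO(P)]}
\newcommand{\kcp}{\KK[\CC(P)]}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the Betti numbers of divisorial ideals of the Ehrhart rings of the order and chain polytopes of a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

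\begin{document}
\maketitle
\sloppy

\begin{abstract}
Let $P$ be a finite poset with order polytope $\OO(P)$ and chain polytope $\CC(P)$, and let $\KK$ be a field.
Miyazaki proved that the level and anticanonical level properties pass from the Ehrhart ring $\kcp$ to $\kop$.
We show that every divisorial ideal of $\kop$ has a counterpart over $\kcp$ whose graded Betti numbers are all at least as large.
This applies to the rings themselves and to all symbolic powers of their canonical ideals.

We then determine the posets for which these inequalities are all equalities, and the posets for which the numbers of generators always agree.
They are exactly the posets all of whose subdivisions give two rings with the same Betti table, respectively the same Cohen--Macaulay type.
\end{abstract}

\section{Introduction}

Stanley \cite{sta} attached to a finite poset $P$ the order polytope $\OO(P)$ and the chain polytope $\CC(P)$, and proved that their Ehrhart rings $\kop$ and $\kcp$ have the same Hilbert series.
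The first ring is the Hibi ring of $P$ \cite{hib}.
Hibi and Li \cite{hl} showed that the two polytopes are unimodularly equivalent if and only if $P$ contains no X, in the sense defined below.

Hibi and Higashitani \cite[Theorem 3.1 and Conjecture 4.3]{hh} asserted that the last columns of the Betti tables of the two rings agree, and conjectured that the whole tables agree.
Miyazaki \cite{mc} characterized the level and anticanonical level properties of $\kcp$ and deduced that each of them passes to $\kop$.
His examples show that the converse is false, so both the assertion and the conjecture fail in general.

In this paper we strengthen Miyazaki's implication to inequalities for all Betti numbers and all divisor classes, and we determine when these are equalities.
The answers are given in terms of the following notions.
We write $x\parallel y$ if $x$ and $y$ are incomparable, and $x\lessdot y$ if $y$ covers $x$.

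\begin{definition}\label{def:main}
\begin{enumerate}
\item An \emph{X} in $P$ consists of elements $a,a'<c<b,b'$ with $a\parallel a'$ and $b\parallel b'$.
\item A \emph{waist} is an element comparable with every element of $P$.
If $z_1<\cdots<z_n$ are the waists, $z_0=-\infty$ and $z_{n+1}=\infty$, the subposets $\{z\in P\mid z_i<z<z_{i+1}\}$ are the \emph{blocks} of $P$.
\item For $c\in P$ put $I_c=\{z\in P\mid z\parallel c\}$.
A \emph{detour} at $c$ is a pair of covering relations $x\lessdot f$, $f'\lessdot y$ with $x<c<y$ such that $f$ and $f'$ lie in the same connected component of $I_c$, some element below $c$ is incomparable with $x$, and some element above $c$ is incomparable with $y$.
\item A \emph{subdivision} of $P$ is a poset obtained by inserting new elements on the edges of the Hasse diagram of $P\cup\{-\infty,\infty\}$.
\end{enumerate}
\end{definition}

Every divisor class of $\kop$ is represented by a module $M_\emptyset(w)$, where $w$ is an integer weight on the edges of this Hasse diagram.
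The same weight defines a divisorial ideal $M_P(w)$ of $\kcp$.
The constant weight $n$ gives the $n$-th symbolic power of the canonical ideal on both sides.
We show that
\[
\beta_{ij}(M_\emptyset(w))\leq\beta_{ij}(M_P(w))\qquad\text{for all $w$, $i$ and $j$}
\]
(Theorem \ref{thm:ineq}).
Miyazaki's implications follow from the case $i=0$, $w=\pm1$.

Our main results concern equality.
Equality holds for all $w$, $i$ and $j$ if and only if no block of $P$ contains an X.
This is also equivalent to the truth of the conjecture of \cite{hh} for all subdivisions of $P$, or just for all pure ones (Theorem \ref{thm:betti}).
In particular, the conjecture fails even for Gorenstein rings.
Equality holds for $i=0$ and all $w$ and $j$ if and only if $P$ has no detour.
This is also equivalent to the equality of the Cohen--Macaulay types for all subdivisions of $P$ (Theorem \ref{thm:type}).
For such posets the converses of Miyazaki's implications hold.
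For an individual $P$ and $w$, Proposition \ref{prop:count} gives the exact difference of the numbers of generators.
We do not classify the individual posets whose two rings have the same Betti table; see Remark \ref{rem:open}.

The inequality comes from a degeneration which, for the rings and their canonical ideals in characteristic zero, is implicit in earlier work.
Reiner and Rhoades \cite[Proposition 5.7 and Theorem 5.8]{rr} identified the harmonic algebra of $\OO(P)$ with $\kcp$, and Cavey \cite[Theorem 1.2]{cav} showed that a harmonic algebra is an associated graded ring of the Ehrhart ring.
The inequality for the rings in characteristic zero can be deduced from these two results, although we have not seen it stated.
We degenerate one coordinate at a time, which works over any field and for every divisor class, and which keeps enough of the multigrading to decide equality.
Such coordinatewise compressions are used for harmonic algebras by Konoike, Miyashita and Tani \cite{kmt}.
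The intermediate polytopes are the chain-order polytopes of Fang, Fourier, Litza and Pegel \cite{fflp}.
The analogous inequality for face numbers was proved by Fourier \cite{fou}.

\section{Preliminaries}

The field $\KK$ is arbitrary, and posets are finite and possibly empty.
As in \cite{mc}, we put $P^-=P\cup\{-\infty\}$ and $P^\pm=P^-\cup\{\infty\}$.
For $\xi\in\ZZ^{P^-}$ we put $\xi(\infty)=0$, $\xi^+(B)=\sum_{z\in B}\xi(z)$ and $T^\xi=\prod_{z\in P^-}T_z^{\xi(z)}$, with $\deg T^\xi=\xi(-\infty)$.
The characteristic function of a set $A$ is $\chi_A$.
A statement in square brackets stands for $1$ if it is true and for $0$ otherwise.

An \emph{edge} is a pair $(x,y)$ with $x\lessdot y$ in $P^\pm$, and a \emph{path} is a saturated chain in $P^\pm$.
We identify maximal chains of $P$ with paths from $-\infty$ to $\infty$.
A \emph{weight} is an integer valued function $w$ on the edges, and $w(\gamma)$ is its sum over the edges of a path $\gamma$.
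An integer also denotes the corresponding constant weight.

\begin{definition}
Let $U\subset P$.
A \emph{$U$-segment} is a path $\gamma\colon z_0\lessdot\cdots\lessdot z_n$, $n\geq1$, with $z_0,z_n\notin U$ and $z_1,\ldots,z_{n-1}\in U$.
The \emph{slack} of $\xi\in\ZZ^{P^-}$ on $\gamma$ is
\[
\slk_w(\xi,\gamma)=\xi(z_0)-\xi(z_n)-\sum_{i=1}^{n-1}\xi(z_i)-w(\gamma).
\]
Let $\cS_U(w)$ be the set of $\xi$ which are nonnegative on $U$ and have nonnegative slack on every $U$-segment.
We put
\[
M_U(w)=\bigoplus_{\xi\in\cS_U(w)}\KK T^\xi,\qquad R_U=M_U(0).
\]
\end{definition}

Slack is additive in the pair $(\xi,w)$, so $R_U$ is a ring and $M_U(w)$ is an $R_U$-module.
It is finitely generated by Gordan's lemma.
The minimal monomial generators of $M_U(w)$ will simply be called its generators.

The $\emptyset$-segments are the edges and the $P$-segments are the maximal chains.
Hence $R_\emptyset=\kop$ and $R_P=\kcp$.
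Both rings are standard graded (\cite{hib}, \cite[Proposition 2.9]{mc}), of dimension $\#P+1$, and have the same number $m$ of generators.
In these two cases the inequalities defining $\cS_U(0)$ are the facet inequalities \cite{sta}.
By the description of divisorial ideals and canonical modules of normal semigroup rings (\cite[Theorem 4.54]{bg}, \cite[Theorem 6.3.5]{bh}), the modules $M_\emptyset(w)$ and $M_P(w)$ are divisorial, and the former represent all divisor classes of $\kop$.
Moreover, for $n\in\ZZ$ the $n$-th symbolic powers of the canonical ideals are
\[
\omega_{\kop}^{(n)}=M_\emptyset(n),\qquad
\omega_{\kcp}^{(n)}=\Big(\prod_{z\in P}T_z\Big)^nM_P(n)\cong M_P(n);
\]
compare \cite[Proposition 3.2]{mc}.
The last isomorphism preserves degrees.

For a finitely generated graded module $M$ over a standard graded algebra $R$, let $\beta_{ij}(M)$ be its graded Betti numbers over the symmetric algebra of $R_1$.
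Thus $\beta_{ij}(M)$ is the dimension of the degree $j$ part of the $i$-th homology of the Koszul complex $\bigwedge R_1\otimes M$.
We put
\[
d_{ij}(P,w)=\beta_{ij}(M_P(w))-\beta_{ij}(M_\emptyset(w)).
\]
The minimal resolution of the canonical module is dual to that of the ring, so
\begin{equation}\label{eq:dual}
d_{ij}(P,1)=d_{m-\#P-1-i,\,m-j}(P,0).
\end{equation}
If $\nu\in\ZZ^{P^-}$ and $w'(x,y)=w(x,y)+\nu(x)-\nu(y)$, then $M_\emptyset(w')=T^\nu M_\emptyset(w)$ and $M_P(w')=T_{-\infty}^{\nu(-\infty)}M_P(w)$.
Hence
\begin{equation}\label{eq:shift}
d_{ij}(P,w)=d_{i,\,j+\nu(-\infty)}(P,w').
\end{equation}
By taking for $\nu$ a large multiple of a strictly order reversing map, we can make $w'$ positive on every edge.

\section{The inequality of Betti numbers}\label{sec:ineq}

Fix a weight $w$, a subset $U\subset P$ and $p\in P\setminus U$, and put $V=U\cup\{p\}$.
Call a $U$-segment \emph{lower} if it ends at $p$ and \emph{upper} if it starts at $p$.
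The $V$-segments are the $U$-segments avoiding $p$ and the concatenations of a lower and an upper segment.

For $u\in\ZZ^{P^-\setminus\{p\}}$, let $(u,t)$ be the extension of $u$ with value $t$ at $p$, and put
\[
\ell(u)=-\min_{\gamma\text{ upper}}\slk_w((u,0),\gamma),\qquad
h(u)=\min_{\gamma\text{ lower}}\slk_w((u,0),\gamma).
\]
Call $u$ \emph{admissible} if it is nonnegative on $U$, has nonnegative slack on the $U$-segments avoiding $p$, and $\ell(u)\leq h(u)$.
The definitions give
\begin{equation}\label{eq:fibre}
\begin{split}
(u,t)\in\cS_U(w)&\iff u\text{ is admissible and }\ell(u)\leq t\leq h(u),\\
(u,t)\in\cS_V(w)&\iff u\text{ is admissible and }0\leq t\leq h(u)-\ell(u).
\end{split}
\end{equation}

We grade the Laurent polynomial ring by $\ZZ^{P^-\setminus\{p\}}$, ignoring $T_p$, and filter it by the powers of $T_p-1$.
If $F=(T_p-1)^tG$ with $G|_{T_p=1}\neq0$, we say that $F$ has order $t$ and initial form $T_p^t\cdot G|_{T_p=1}$.
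Initial forms are multiplicative, and they identify the associated graded ring with $\KK[T_z^{\pm1}\mid z\neq p][T_p]$.

\begin{lemma}\label{lem:gr}
We have $\gr R_U=R_V$ and $\gr M_U(w)=M_V(w)$.
Every $R_U$ is standard graded.
\end{lemma}
\begin{proof}
By \eqref{eq:fibre}, the component of $M_U(w)$ of admissible degree $u$ has the basis $T^{(u,\ell(u))}(T_p-1)^t$, $0\leq t\leq h(u)-\ell(u)$.
The initial forms of these elements are the monomials of $M_V(w)$ of degree $u$.
This proves the first statement, the case of the ring being $w=0$.
If $\gr R_U$ is generated in degree one, so is $R_U$.
Hence the second statement follows by descending induction from $U=P$.
\end{proof}

Let $\cK_U(u)$ and $\cK_V(u)$ be the components of degree $u$ of the Koszul complexes of $M_U(w)$ and $M_V(w)$.
They are finite dimensional.
We filter $\cK_U(u)$ by giving $F_1\wedge\cdots\wedge F_i\otimes G$ the sum of the orders of its factors.
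The bases in the proof of Lemma \ref{lem:gr} show that the associated graded complex is $\cK_V(u)$.
Put
\[
\delta_i(U,p,u)=\dim H_i(\cK_V(u))-\dim H_i(\cK_U(u)).
\]

\begin{lemma}\label{lem:delta}
We have $\delta_i(U,p,u)\geq0$.
The inequality is strict if $\cK_U(u)$ has a boundary of homological degree $i$ whose initial form is not a boundary in $\cK_V(u)$.
\end{lemma}
\begin{proof}
For each differential $\partial_i$ of $\cK_U(u)$ we have $\operatorname{im}(\gr\partial_i)\subset\gr(\operatorname{im}\partial_i)$.
So $\operatorname{rank}\partial_i-\operatorname{rank}\gr\partial_i\geq0$, and $\delta_i$ is the sum of these differences for $\partial_i$ and $\partial_{i+1}$.
Under the extra hypothesis the inclusion for $\partial_{i+1}$ is strict.
\end{proof}

Let $p_1,\ldots,p_n$ be any ordering of $P$, and let $U_e=\{p_1,\ldots,p_{e-1}\}$.
Then
\begin{equation}\label{eq:sum}
d_{ij}(P,w)=\sum_{e=1}^n\ \sum_{u(-\infty)=j}\delta_i(U_e,p_e,u).
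\end{equation}
Every pair $(U,p)$ occurs here for some ordering.
Thus we obtain the following.

\begin{thm}\label{thm:ineq}
For every poset $P$, every weight $w$ and all $i$ and $j$,
\[
\beta_{ij}(M_\emptyset(w))\leq\beta_{ij}(M_P(w)).
\]
Equality holds if and only if $\delta_i(U,p,u)=0$ for all $U$, $p$ and $u$ with $u(-\infty)=j$.
\end{thm}

\begin{cor}
For all $n$, $i$ and $j$ we have $\beta_{ij}(\omega^{(n)}_{\kop})\leq\beta_{ij}(\omega^{(n)}_{\kcp})$.
In particular, $\beta_{ij}(\kop)\leq\beta_{ij}(\kcp)$, and the Cohen--Macaulay type of $\kop$ is at most that of $\kcp$.
If $\omega^{(n)}_{\kcp}$ is generated in a single degree, so is $\omega^{(n)}_{\kop}$.
\end{cor}

For $n=\pm1$ the last statement is \cite[Corollary 4.18]{mc}.
Next we compare different posets.

\begin{prop}\label{prop:mono}
\begin{enumerate}
\item If $P$ is an induced subposet of $Q$, then $d_{ij}(P,0)\leq d_{ij}(Q,0)$.
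\item If $w$ is positive and $Q$ is the subdivision of $P$ in which each edge $e$ is replaced by a path of $w(e)$ edges, then $d_{ij}(P,w)\leq d_{ij}(Q,1)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $w=w'=0$ in case 1 and $w'=1$ in case 2.
For $U\subset P$ put $U'=U\cup(Q\setminus P)$.
We claim that a map vanishing on $Q\setminus P$ lies in $\cS_{U'}(w')$ if and only if its restriction lies in $\cS_U(w)$, and likewise for the zero weights.
In case 2, the $U'$-segments of $Q$ are the subdivided $U$-segments of $P$, and the slacks agree.
In case 1, the set $\cS_U(0)$ does not change if we allow nonsaturated chains as segments, since such a chain can be refined to a path and then cut into segments.
The same holds for $Q$, and the claim follows.

The variables $T_z$ with $z\in Q\setminus P$ have nonnegative exponents in $R_{U'}$ and $M_{U'}(w')$.
So, in degrees vanishing on $Q\setminus P$, the Koszul complex of $M_{U'}(w')$ is that of $M_U(w)$.
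Order $Q$ so that $Q\setminus P$ comes first.
Then every term of \eqref{eq:sum} for $P$ occurs in the sum for $Q$, and the remaining terms are nonnegative.
\end{proof}

Combining this with \eqref{eq:shift}, we get the following.

\begin{cor}\label{cor:subdiv}
If $d_{ij}(P,w)>0$ for some $w$, then $d_{ij'}(Q,1)>0$ for some subdivision $Q$ of $P$ and some $j'$.
\end{cor}

\section{Characterization of the equality of all Betti numbers}

We begin with the sufficient condition.
Note that $P$ contains no X if and only if, for each $z\in P$, there is only one path from $-\infty$ to $z$ or only one path from $z$ to $\infty$.

\begin{prop}\label{prop:suff}
If no block of $P$ contains an X, then $d_{ij}(P,w)=0$ for all $w$, $i$ and $j$.
\end{prop}
\begin{proof}
First suppose that $P$ contains no X, and let $U$, $p$ and $V$ be as in Section \ref{sec:ineq}.
There is only one upper segment or only one lower segment.
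In the first case $\ell$ is the sum of a linear form $\ell_0$, independent of $w$, and a constant which vanishes for $w=0$.
By \eqref{eq:fibre}, the map $(u,t)\mapsto(u,t-\ell_0(u))$ gives a graded isomorphism $R_U\cong R_V$ which takes $M_U(w)$ to $M_V(w)$ times a power of $T_p$.
In the second case we use $(u,t)\mapsto(u,h_0(u)-t)$, where $h_0$ is the linear part of $h$.
So the Betti numbers do not depend on $U$.

Now let $z$ be a waist of an arbitrary $P$, and let $P'$ and $P''$ be the sets of elements below and above $z$.
The weight $w$ restricts to weights $w'$ on $P'$ and $w''$ on $P''$, with $z$ in the role of $\infty$ and $-\infty$ respectively.
It suffices to show that the generating polynomial of the Betti numbers is multiplicative in this decomposition, both for $M_\emptyset$ and for $M_P$.

The map $\xi\mapsto(\xi|_{P'\cup\{-\infty\}}-\xi(z),\ \xi|_{P''\cup\{z\}})$ identifies $M_\emptyset(w)$ with $M_\emptyset(w')\otimes_\KK M_\emptyset(w'')$, and similarly for the rings.
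This settles the case of $M_\emptyset$.

For the other case, let $t'$ and $t''$ be the variables $T_{-\infty}$ of $P'$ and $P''$.
The module $M'=M_{P'}(w')$ is free over $\KK[t']$, with one basis element $T^{\eta}(t')^{e}$ for each nonnegative $\eta\in\ZZ^{P'}$.
Here $e$ is the maximum of $\eta^+(C)+w'(C)$ over the maximal chains $C$ of $P'$.
The same holds for $M''=M_{P''}(w'')$.
A maximal chain of $P$ consists of $z$ and arbitrary maximal chains of $P'$ and $P''$.
Therefore
\[
M_P(w)\cong\big((M'\otimes_\KK M'')/(t'-t'')\big)\otimes_\KK\KK[T_zT_{-\infty}],
\]
and similarly for the rings.
The linear form $t'-t''$ is a nonzerodivisor on $M'\otimes_\KK M''$.
Neither dividing by it nor adjoining a variable changes the Betti numbers.
\end{proof}

For the converse, assume that some block of $P$ contains an X.
We shall construct a weight and a boundary to which Lemma \ref{lem:delta} applies.

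For $a\parallel a'$ and $b\parallel b'$ put $Z(a,a',b,b')=\{z\mid a,a'<z<b,b'\}$.
By assumption one of these sets is nonempty and contains no waist.
Choose such a set $Z=Z(a,a',b,b')$ of least cardinality, and choose $c\in Z$ and $f\in I_c$.
Then
\begin{equation}\label{eq:min}
\text{no element of $Z$ is above both $c$ and $f$, or below both.}
\end{equation}
Indeed, if $y\in Z$ were above both, then $y\in Z(c,f,b,b')\subset Z\setminus\{c\}$, contrary to minimality.
The other case is symmetric.

After possibly exchanging $a$ and $a'$, either $f\parallel a$ or $f>a,a'$.
Put $\cA=\{\{a\},\{a,f\}\}$ in the first case and $\cA=\{\{a\}\}$ in the second.
Likewise we may assume that $f\parallel b$ or $f<b,b'$, and we put $\cB=\{\{b\},\{b,f\}\}$ or $\cB=\{\{b\}\}$ accordingly.
Let
\[
r=\#\cA,\qquad s=\#\cB,\qquad k=r+s-2\in\{0,1,2\}.
\]
For a path $\gamma$ define
\[
\lambda(\gamma)=r-r[a\in\gamma]-[a'\in\gamma],\qquad
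\mu(\gamma)=s-s[b\in\gamma]-[b'\in\gamma].
\]
Then
\begin{equation}\label{eq:lam}
\lambda(\gamma)\geq(r-1)[a\notin\gamma],\qquad\lambda(\gamma)+1\geq r[a\notin\gamma],
\end{equation}
and the same holds with $\mu,s,b$ in place of $\lambda,r,a$.

Choose a maximal chain $C_0$ containing $f$, containing $a$ if $r=1$, and containing $b$ if $s=1$.
The edges of $C_0$ with an end in $I_c$ form a path $\varepsilon$ from some $x_0<c$ to some $y_0>c$ in $P^\pm$.
Call a maximal chain \emph{special} if it contains $\varepsilon$.

If $r=1$, then $a\leq x_0$, and $a'\not\leq x_0$ by \eqref{eq:min}.
So $\lambda(C)=[a\notin C]$ for special $C$, and $\lambda(C_0)=0$.
If $r=2$, special chains contain $f$ and avoid $a$.
In this case we change $C_0$ below $x_0$ so that $\lambda(C_0)$ is minimal among special chains.
In both cases
\begin{equation}\label{eq:special}
\#\{A\in\cA\mid A\cap C=\emptyset\}\leq r-1+\lambda(C)-\lambda(C_0)\qquad\text{for special $C$.}
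\end{equation}
Treating the part above $y_0$ in the same way, we get the corresponding inequality for $\cB$, $s$ and $\mu$.

For a maximal chain $C$ put $\sigma(C)=\lambda(C)+\mu(C)+\kappa(C)$, where
\[
\kappa(C)=\big(k-\lambda(C_0)-\mu(C_0)\big)\big(1-[c\in C]\big)
+3\sum_{e}\big(1-[c\in C]-[e\in C]\big)
\]
and $e$ runs over the edges of $\varepsilon$.
We have $\kappa(C)=0$ if $c\in C$.
Since $k-\lambda(C_0)-\mu(C_0)\geq-2$, we have $\kappa(C)\geq1$ if $C$ avoids $c$ and is not special.
Also $\sigma(C_0)=k$.

Define $\eta\in\ZZ^{P^-}$ by $\eta(a)=r$, $\eta(b)=s$, $\eta(c)=1$, $\eta(f)=k$, and $\eta=0$ elsewhere.
Each of the functions $1$, $[z\in C]$ and $[e\in C]$ of a maximal chain $C$ is the sum over $C$ of some weight.
So there is a weight $w$ with
\begin{equation}\label{eq:w}
w(C)=-\eta^+(C)-\sigma(C),\quad\text{that is,}\quad\slk_w(\eta,C)=\sigma(C)
\end{equation}
for all maximal chains $C$.
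We apply Section \ref{sec:ineq} with this $w$, with $p=c$, $U=P\setminus\{c\}$, $V=P$, and with $u$ the restriction of $\eta$.

The lower segments $\gamma$ are the paths from $-\infty$ to $c$, and the upper segments $\gamma'$ are the paths from $c$ to $\infty$.
For any $t$, the slacks of $(u,t)$ on $\gamma$ and $\gamma'$ add up to $\lambda(\gamma)+\mu(\gamma')+1$.
Hence we can choose $\xi=(u,t)$ so that
\[
\slk_w(\xi,\gamma)=\lambda(\gamma)+1,\qquad\slk_w(\xi,\gamma')=\mu(\gamma')
\]
for all $\gamma$ and $\gamma'$.
The slacks of $\xi'=(u,t+1)$ are then $\lambda(\gamma)$ and $\mu(\gamma')+1$.

Consider the exterior algebra on symbols $e_D$, where $D$ is an antichain of $P$, with the simplicial boundary map $\partial$.
Let $e_\cA$ and $e_\cB$ be the products of the $e_D$ for $D\in\cA$ and $D\in\cB$ respectively, and put
\[
\Theta=\partial e_\cA\wedge\partial e_\cB .
\]
This is a cycle of degree $k$.
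Its terms, with coefficients $\pm1$, are all the products of $r-1$ symbols from $\cA$ and $s-1$ symbols from $\cB$.

The monomials of degree one of $R_P$ correspond to the antichains.
Therefore the component of degree $\eta$ of the Koszul complex of $M_P(w)$ is the augmented chain complex of a simplicial complex $\Delta$.
A set $\mathcal F$ of antichains is a face of $\Delta$ if and only if
\begin{equation}\label{eq:face}
\sum_{D\in\mathcal F}\chi_D\leq\eta\quad\text{and}\quad
\#\{D\in\mathcal F\mid D\cap C=\emptyset\}\leq\sigma(C)
\end{equation}
for all maximal chains $C$.
This chain complex is a direct summand of $\cK_V(u)$.

\begin{lemma}\label{lem:bd}
The cycle $\Theta$ belongs to the chain complex of $\Delta$ and is the initial form of a boundary of $\cK_U(u)$.
\end{lemma}
\begin{proof}
Put $v_A=\chi_{A\cup\{-\infty\}}$ for $A\in\cA$ and $v_B=\chi_{B\cup\{c,-\infty\}}$ for $B\in\cB$.
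For the zero weight, their slacks on a lower segment $\gamma$, an upper segment $\gamma'$ and a maximal chain $C$ avoiding $c$ are as follows:
\[
\begin{array}{c|ccc}
&\gamma&\gamma'&C\\ \hline
v_A&[a\notin\gamma]&0&[A\cap C=\emptyset]\\
v_B&0&[b\notin\gamma']&[B\cap C=\emptyset]
\end{array}
\]
In particular, they are elements of degree one of $\cS_U(0)$.

Let $\mathcal F$ be obtained from $\cA\cup\cB$ by removing one member of $\cB$.
We claim that $\xi-\sum_{D\in\mathcal F}v_D\in\cS_U(w)$.
This map is nonnegative on $U$ by the choice of $\eta$.
It has nonnegative slack on $\gamma$ and $\gamma'$ by \eqref{eq:lam}.
Let $C$ avoid $c$.
If $C$ is not special, the number of members of $\mathcal F$ disjoint from $C$ is at most
\[
r[a\notin C]+(s-1)[b\notin C]\leq\lambda(C)+1+\mu(C)\leq\sigma(C).
\]
If $C$ is special, then by \eqref{eq:special} this number is at most
\[
k+\lambda(C)-\lambda(C_0)+\mu(C)-\mu(C_0)=\sigma(C).
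\]
This proves the claim.
By symmetry, $\xi'-\sum_{D\in\mathcal F}v_D\in\cS_U(w)$ when $\mathcal F$ is obtained by removing one member of $\cA$.

For $\zeta\in\{\xi,\xi'\}$ extend the following rule linearly:
\[
\langle e_{D_1}\wedge\cdots\wedge e_{D_i}\rangle_\zeta
=T^{v_{D_1}}\wedge\cdots\wedge T^{v_{D_i}}\otimes T^{\zeta-v_{D_1}-\cdots-v_{D_i}}.
\]
It turns $\partial$ into the Koszul differential.
We have shown that $\langle e_\cA\wedge\partial e_\cB\rangle_\xi$ and $\langle\partial e_\cA\wedge e_\cB\rangle_{\xi'}$ lie in $\cK_U(u)$.
Their boundaries are $\langle\Theta\rangle_\xi$ and $\pm\langle\Theta\rangle_{\xi'}$.
So
\[
\langle\Theta\rangle_{\xi'}-\langle\Theta\rangle_\xi=(T_c-1)\langle\Theta\rangle_\xi
\]
is a boundary.
Its initial form is obtained by putting $T_c=1$ in $\langle\Theta\rangle_\xi$ and multiplying the last tensor factor by $T_c$.
Since $\eta(c)=1$, this is $\Theta$ in degree $\eta$.
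\end{proof}

\begin{lemma}\label{lem:nonbd}
The cycle $\Theta$ is not a boundary in $\Delta$.
\end{lemma}
\begin{proof}
We use \eqref{eq:face}.
A vertex of $\Delta$ is an antichain contained in $\{a,b,c,f\}$.
It meets every maximal chain through $a,c,b$, since $\sigma=0$ on such a chain.
So it belongs to $\cA$, to $\cB$ or to $\{\{c\},\{c,f\}\}$.
A maximal chain through $a',c,b$ has $\sigma=r-1$ and is disjoint from all members of $\cA$.
Hence a face contains at most $r-1$ members of $\cA$, and likewise at most $s-1$ members of $\cB$.
It contains at most one of $\{c\}$ and $\{c,f\}$, because $\eta(c)=1$.

Consequently a chain of degree $k+1$ has the form
\[
\Omega=\Theta_1\wedge e_{\{c\}}+\Theta_2\wedge e_{\{c,f\}},
\]
where $\Theta_1$ and $\Theta_2$ are linear combinations of the terms of $\Theta$.
Suppose that $\partial\Omega=\Theta$.
Then $\partial\Theta_1=\partial\Theta_2=0$ and $\Theta_1+\Theta_2=\pm\Theta$.
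The terms of $\Theta$ form a $4$-cycle, two points or the empty face, according as $k=2$, $1$ or $0$.
So $\Theta_1$ and $\Theta_2$ are scalar multiples of $\Theta$, not both zero.

If $\Theta_2\neq0$, then $\Delta$ has a face of $k+1$ antichains all containing $f$.
This contradicts $\eta(f)=k$.
If $\Theta_1\neq0$, then $\Delta$ has the face consisting of $\{c\}$, of $\{a\}$ if $r=2$, and of $\{b\}$ if $s=2$.
These $k+1$ antichains are all disjoint from $C_0$, which contradicts $\sigma(C_0)=k$.
\end{proof}

By Lemmas \ref{lem:delta}, \ref{lem:bd} and \ref{lem:nonbd} and by \eqref{eq:sum},
\begin{equation}\label{eq:strict}
d_{k,0}(P,w)>0\quad\text{for every weight $w$ satisfying \eqref{eq:w}.}
\end{equation}
We can now state the characterization.
A poset is \emph{pure} if all its maximal chains have the same length.

\begin{thm}\label{thm:betti}
For a poset $P$ and any field $\KK$, the following are equivalent.
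\begin{enumerate}
\item No block of $P$ contains an X.
\item $\beta_{ij}(M_\emptyset(w))=\beta_{ij}(M_P(w))$ for all $w$, $i$ and $j$.
\item $\beta_{ij}(M_\emptyset(w))=\beta_{ij}(M_P(w))$ for all $w$ and $j$ and all $i\leq2$.
\item $\KK[\OO(Q)]$ and $\KK[\CC(Q)]$ have the same graded Betti numbers for every subdivision $Q$ of $P$.
\item $\KK[\OO(Q)]$ and $\KK[\CC(Q)]$ have the same graded Betti numbers for every pure subdivision $Q$ of $P$.
\end{enumerate}
\end{thm}
\begin{proof}
The implication $1\Rightarrow2$ is Proposition \ref{prop:suff}, and $3\Rightarrow1$ follows from \eqref{eq:strict}.
The implications $2\Rightarrow3$ and $4\Rightarrow5$ are clear.

For $1\Rightarrow4$ it suffices to show that condition 1 passes to subdivisions.
Waists remain waists, so we only need to see that subdividing a poset without an X creates no X.
For an old element, the numbers of paths from $-\infty$ and to $\infty$ do not change.
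Let $z$ be a new element on the edge $(x,y)$.
If there is only one path from $-\infty$ to $x$, the same holds for $z$.
Otherwise there is only one path from $x$ to $\infty$, hence only one from $z$ to $\infty$.

Finally, suppose that condition 2 fails.
By Corollary \ref{cor:subdiv} and \eqref{eq:dual}, there is a subdivision $Q$ with $d_{ij}(Q,0)>0$ for some $i$ and $j$.
Take a strictly increasing map $\rho\colon Q^\pm\to\ZZ$ and replace each edge $(x,y)$ by $\rho(y)-\rho(x)$ edges.
This gives a pure subdivision $Q'$ of $P$ containing $Q$ as an induced subposet.
By Proposition \ref{prop:mono}, $d_{ij}(Q',0)>0$, so condition 5 fails.
\end{proof}

For a pure poset the Hibi ring is Gorenstein \cite{hib}, and so is the ring of the chain polytope, being a Cohen--Macaulay domain with the same Hilbert series.
Thus we have the following.

\begin{cor}
Over every field there are posets $Q$ for which $\KK[\OO(Q)]$ and $\KK[\CC(Q)]$ are Gorenstein and have different Betti tables.
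\end{cor}

\begin{example}\label{ex:xpt}
Let $P$ be the disjoint union of an X and a point $f$.
Here $k=2$.
On the five maximal chains $acb$, $a'cb$, $acb'$, $a'cb'$ and $f$, formula \eqref{eq:w} gives the values $-5$, $-4$, $-4$, $-3$ and $-4$.
Let $Q$ be obtained by replacing each of $a'$ and $b'$ by a chain of two elements, and $f$ by a chain of four elements.
The corresponding paths of $Q^\pm$ have $4$, $5$, $5$, $6$ and $5$ edges, which exceed these values by $9$.
By \eqref{eq:strict}, \eqref{eq:shift} and Proposition \ref{prop:mono}, this poset with eleven elements satisfies
\[
\beta_{2,9}(\omega_{\KK[\OO(Q)]})<\beta_{2,9}(\omega_{\KK[\CC(Q)]}).
\]
\end{example}

\section{Numbers of generators and the Cohen--Macaulay type}

In this section we study the case $i=0$.
We first describe the generators of $M_U(w)$.
The criterion is a version, for arbitrary $U$ and $w$, of the zigzag criteria in \cite{mo} and \cite[Proposition 4.10]{mc}.

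Let $\widetilde P$ be the poset obtained from $P^\pm$ by replacing each $z\in P$ by two elements $z^-<z^+$, with $x^+<y^-$ for every edge $(x,y)$.
Here $(-\infty)^+=-\infty$ and $\infty^-=\infty$.
For $\xi\in\cS_U(w)$, let $G_U(\xi)$ be the directed graph on $\widetilde P$ with the following arcs:
\begin{itemize}
\item a \emph{down arc} from each vertex to each smaller vertex;
\item the arc $z^-\to z^+$ for each $z\in P$ with $z\notin U$ or $\xi(z)=0$;
\item the arc $x^+\to y^-$ for each edge $(x,y)$ lying on a $U$-segment on which $\xi$ has slack $0$.
\end{itemize}
A directed graph on $\widetilde P$ is \emph{passable} if it has a directed walk from $-\infty$ to $\infty$.

\begin{lemma}\label{lem:gen}
The monomial $T^\xi$ is a generator of $M_U(w)$ if and only if $G_U(\xi)$ is passable.
\end{lemma}
\begin{proof}
Call a poset ideal $Y$ of $\widetilde P$ a \emph{cut} if $-\infty\in Y$, $\infty\notin Y$, and $z^-\in Y$ implies $z^+\in Y$ for $z\in P\setminus U$.
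Define
\[
v_Y(z)=[z^+\in Y]\quad(z\in P^-\setminus U),\qquad
v_Y(z)=[z^-\in Y]-[z^+\in Y]\quad(z\in U).
\]
The slack $\slk_0(v_Y,\gamma)$ is the number of edges $(x,y)$ of $\gamma$ with $x^+\in Y$ and $y^-\notin Y$, which is $0$ or $1$.
So $v_Y$ is an element of degree one of $\cS_U(0)$.

Conversely, let $v\in\cS_U(0)$ have degree one.
Define $\varphi$ on $\widetilde P$ from the top down.
Put $\varphi(z^\pm)=v(z)$ for $z\notin U$.
For $z\in U$ put $\varphi(z^+)=\max_{z\lessdot y}\varphi(y^-)$ and $\varphi(z^-)=\varphi(z^+)+v(z)$.
The inequalities defining $\cS_U(0)$ show that $\varphi$ is order reversing.
Hence it takes only the values $0$ and $1$, and $v=v_Y$ for the cut $Y=\varphi^{-1}(1)$.

Now $\xi-v_Y\in\cS_U(w)$ if and only if no arc of $G_U(\xi)$ leaves $Y$.
A cut with this property exists if and only if $G_U(\xi)$ is not passable, since we may take the set of vertices reachable from $-\infty$.
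As $R_U$ is standard graded, the lemma follows.
\end{proof}

Let $U$, $p$ and $V$ be as in Section \ref{sec:ineq}, and let $u$ be admissible.
Let $E_0$, $E_-$ and $E_+$ be the sets of edges lying, respectively,
\begin{itemize}
\item on a $U$-segment avoiding $p$ on which $u$ has slack $0$;
\item on a lower segment on which $(u,h(u))$ has slack $0$;
\item on an upper segment on which $(u,\ell(u))$ has slack $0$.
\end{itemize}
Let $G_0$ be the graph with all down arcs, the arcs $z^-\to z^+$ as above for $z\neq p$, and the arcs of the edges in $E_0$.
Let $G_-$, $G_+$ and $G_\pm$ be obtained from $G_0$ by adding the arcs of $E_-$, of $E_+$, and of both.

\begin{prop}\label{prop:count}
We have $\delta_0(U,p,u)=1$ if $\ell(u)<h(u)$, the graph $G_\pm$ is passable, and neither $G_-$ nor $G_+$ is passable.
Otherwise $\delta_0(U,p,u)=0$.
\end{prop}
\begin{proof}
The number $\delta_0$ is the number of generators $T^{(u,t)}$ of $M_V(w)$ minus the number of those of $M_U(w)$.
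Put $n=h(u)-\ell(u)$.
If $n=0$, each module has one such monomial and the two graphs coincide.

Let $n>0$.
For $M_U(w)$ the $n+1$ graphs are $G_-$, $G_+$ and $n-1$ copies of $G_0$, each with the arc $p^-\to p^+$ added.
For $M_V(w)$ they are $G_\pm$ and $n$ copies of $G_0$, one of the copies with this arc added.
In each of $G_0$, $G_-$ and $G_+$, either all arcs leaving $p^+$ or all arcs entering $p^-$ are down arcs.
So the added arc can be eliminated from any walk from $-\infty$ to $\infty$.
Writing $\pi_*=[G_*\text{ is passable}]$, we get from Lemma \ref{lem:gen}
\[
\delta_0=\pi_\pm+\pi_0-\pi_--\pi_+ .
\]
Since $\pi_0\leq\pi_-,\pi_+\leq\pi_\pm$ and $\delta_0\geq0$, the assertion follows.
\end{proof}

Together with \eqref{eq:sum}, this computes $d_{0j}(P,w)$ for every $P$ and $w$.
We now decide when the first alternative can occur.

\begin{lemma}\label{lem:nodetour}
If there is no detour at $p$, then $\delta_0(U,p,u)=0$ for all $w$, $U$ and $u$.
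\end{lemma}
\begin{proof}
We may assume that $u$ is admissible and $G_\pm$ is passable.
We show that $G_-$ or $G_+$ is passable.
Let $L$ be the set of vertices $\leq p^-$ and $H$ the set of vertices $\geq p^+$.
The arcs of $E_-$ lie within $L$, those of $E_+$ lie within $H$, and no arc of $G_\pm$ goes from $L$ to $H$.

Take a walk from $-\infty$ to $\infty$, and consider its part from the last vertex in $L$ before it first enters $H$ up to that entrance.
This part lies in $G_0$.
It begins with an arc $x^+\to f^-$ and ends with an arc $f'^+\to y^-$, where $x<p<y$ and $f$, $f'$ lie in the same component of $I_p$.
The initial part of the walk shows that $x^+$ is reachable from $-\infty$ in $G_-$.
If the walk returns to $L$ after $y^-$, we can go from $y^-$ to its last vertex in $L$ by a down arc.
So $\infty$ is reachable from $y^-$ in $G_+$.

Since there is no detour, $x$ is comparable with every element below $p$, or $y$ is comparable with every element above $p$.
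The two cases are exchanged by reversing the order and all arcs, so we assume the first.
We claim that $x^+$ is reachable from $-\infty$ in $G_0$.
This will show that $G_+$ is passable.

Follow a walk in $G_-$ from $-\infty$ to $x^+$ until it first reaches a vertex $\geq x^+$, and then go down to $x^+$.
Suppose that this walk uses the arc of an edge $(x_1,y_1)\in E_-$.
Then $x_1<p$ and $x_1\not\geq x$, so $x_1<x$.
Let $\gamma$ be a lower segment containing this edge on which $(u,h(u))$ has slack $0$.
Since $x$ is comparable with all elements of $\gamma$, it is an interior element of $\gamma$.
In particular $x\in U$.
The edge $(x,f)$ lies on a segment $\gamma'$ of slack $0$ avoiding $p$, and $x$ is interior to $\gamma'$ as well.

Exchange the parts of $\gamma$ and $\gamma'$ above $x$.
We obtain two segments whose slacks at $(u,h(u))$ are nonnegative with sum $0$.
One of them contains $(x_1,y_1)$ and $f$, and hence avoids $p$.
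Thus $(x_1,y_1)\in E_0$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:detour}
If $P$ has a detour, then $d_{0,0}(P,w)>0$ for some weight $w$.
\end{lemma}
\begin{proof}
Let $x\lessdot f$, $f'\lessdot y$ be a detour at $c$, and let $F$ be the component of $I_c$ containing $f$ and $f'$.
By definition there are a path $\Gamma_-$ from $-\infty$ to $c$ avoiding $x$ and a path $\Gamma_+$ from $c$ to $\infty$ avoiding $y$.
Put $w_0(e)=0$ for the edges of $\Gamma_-$ and $\Gamma_+$, the edges within $F$, and the edges $(x,f)$ and $(f',y)$.
Put $w_0(e)=1$ for all other edges.
Let
\[
w(e)=-w_0(e)-[e\text{ ends at }c],\quad p=c,\quad U=P\setminus(I_c\cup\{c,x,y\}),\quad u=0.
\]
Then $u$ is admissible, with $\ell(u)=0$ and $h(u)=1$.
The sets $E_-$ and $E_+$ consist of the edges of $\Gamma_-$ and $\Gamma_+$.
The edges within $F$, together with $(x,f)$ and $(f',y)$, are segments by themselves and belong to $E_0$.

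A segment which starts at $-\infty$ and on which $w_0$ vanishes must follow $\Gamma_-$ up to $c$.
So no arc of $G_+$ leaves $-\infty$.
Likewise no arc of $G_-$ enters $\infty$.
In $G_\pm$, however, we can walk along $\Gamma_-$ to $c^-$, down to $x^+$, through $F$ to $y^-$, down to $c^+$, and along $\Gamma_+$ to $\infty$.
Here we use that $I_c$ is convex, so that $F$ is connected by edges.
The lemma follows from Proposition \ref{prop:count} and \eqref{eq:sum}.
\end{proof}

\begin{lemma}\label{lem:detsub}
If a subdivision $Q$ of $P$ has a detour, then so does $P$.
\end{lemma}
\begin{proof}
Let $x\lessdot f$, $f'\lessdot y$ be a detour at $c$ in $Q$.
Suppose first that $c$ has a unique lower cover $c'$.
Then $x<c'$, and some element below $c'$ is incomparable with $x$.
Choose elements $f=f_0,f_1,\ldots,f_n=f'$ of $I_c$ in which consecutive ones are joined by edges, and put $f_{n+1}=y$.
None of them is $\leq c'$.
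Let $f_i$ be the first one above $c'$.
Then $i\geq1$ because $x\lessdot f$.
Moreover $f_0,\ldots,f_{i-1}\in I_{c'}$ and $f_{i-1}\lessdot f_i$.
Some element above $c'$ is incomparable with $f_i$: for $i\leq n$ take $c$, and for $i=n+1$ use the given detour.
So there is a detour at $c'$.
Repeating this step, we may assume that $c\in P$.

Then the new elements incomparable with $c$ are exactly those inserted on edges of $P^\pm$ with an end incomparable with $c$.
Hence $x,y\in P$, and the components of $I_c$ in $P$ and in $Q$ correspond.
The conditions on $x$ and $y$ say that some path from $-\infty$ to $c$ avoids $x$ and some path from $c$ to $\infty$ avoids $y$.
They are unaffected by subdivision.
Therefore the edges of $P$ containing $(x,f)$ and $(f',y)$ form a detour at $c$.
\end{proof}

\begin{thm}\label{thm:type}
For a poset $P$, the following are equivalent.
\begin{enumerate}
\item $P$ has no detour.
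\item For every weight $w$, the modules $M_\emptyset(w)$ and $M_P(w)$ have the same number of generators in each degree.
\item $\KK[\OO(Q)]$ and $\KK[\CC(Q)]$ have the same Cohen--Macaulay type for every subdivision $Q$ of $P$.
\end{enumerate}
\end{thm}
\begin{proof}
Conditions 1 and 2 are equivalent by Lemmas \ref{lem:nodetour} and \ref{lem:detour} and Theorem \ref{thm:ineq}.
If condition 1 holds, it holds for every subdivision by Lemma \ref{lem:detsub}, and condition 2 for $Q$ with $w=1$ gives condition 3.
If condition 2 fails, Corollary \ref{cor:subdiv} gives a subdivision $Q$ with $d_{0j}(Q,1)>0$ for some $j$.
All the numbers $d_{0j}(Q,1)$ are nonnegative, so the types differ.
\end{proof}

\begin{cor}
If $P$ has no detour, then $\kop$ is level if and only if $\kcp$ is level, and the same holds for the anticanonical level property.
\end{cor}

\begin{example}
The poset $P$ of Example \ref{ex:xpt} has no detour.
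So the two rings of its subdivision $Q$ have the same last column in their Betti tables, although the tables differ.
In the poset of \cite[Example 4.19]{mc}, whose Hibi ring is level while the other ring is not, the relations $a_1\lessdot a_2$ and $a_{n-1}\lessdot a_n$ form a detour at $d$.
\end{example}

\begin{remark}\label{rem:open}
Theorem \ref{thm:betti} decides the equality of the Betti tables of the two rings for all subdivisions of $P$ together, not for $P$ alone.
By Proposition \ref{prop:mono}, the class of posets $P$ for which $\kop$ and $\kcp$ have the same Betti table is closed under taking induced subposets.
It is therefore defined by forbidden induced subposets.
We do not know the list of minimal ones, nor whether it depends on the characteristic of $\KK$.
\end{remark}

\end{document}
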